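\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}

\theoremstyle{definition}
\newtheorem{Example}{Example}

\def\SO{{\mathrm{SO}}}
\def\Or{{\mathrm{O}}}
\def\Ind{{\mathrm{Ind}}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\H{{\mathbb H}}
\def\Z{{\mathbb Z}}
\def\Alt{{\mathbb A}}
\def\Sym{{\mathbb S}}

\newcommand{\case}[2]{\bigskip\noindent\textbf{\large{Case #1}}. #2\par\nopagebreak\medskip}

\begin{document}

\title{The finite symmetry groups of the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Mecchia and Zimmermann, completed by Chen, Kwasik and Schultz, a finite group acting on the 4-sphere by orientation-preserving diffeomorphisms is isomorphic to a subgroup of $\SO(5)$. The corresponding statement for actions which reverse the orientation was left as a conjecture, with the Milnor groups as candidate counterexamples. We prove the conjecture: every finite group acting faithfully and smoothly, or just locally linearly, on a homology 4-sphere is isomorphic to a subgroup of $\Or(5)$. The main step shows that, when an orbit consists of two points, the local representation at these points extends to the whole group. It rests on a sign obstruction coming from Reidemeister torsion.
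\end{abstract}

\maketitle

\section{Introduction}

By the geometrization of 3-orbifolds, every smooth action of a finite group on $S^3$ is conjugate to an orthogonal one (\cite{BLP} and \cite{DL}). The groups which occur are therefore the finite subgroups of $\Or(4)$. Those contained in $\SO(4)$ were listed by Seifert and Threlfall, and Mecchia and Seppi \cite{MS} computed from this list the invariants of the fibered quotient orbifolds.

In dimension four linearity fails, since a periodic diffeomorphism of $S^4$ can fix a knotted 2-sphere \cite{Gi}. One can still ask whether the \emph{groups} acting on $S^4$ are the linear ones. The natural setting for this question is that of locally linear actions, which include the smooth ones, on homology 4-spheres, that is, on closed topological 4-manifolds with the integral homology of $S^4$.

Mecchia and Zimmermann (\cite{MZ1} and \cite{MZ2}) proved that a finite group with an orientation-preserving action of this kind embeds in $\SO(5)$, except possibly for some solvable groups having an orbit of two points. Chen, Kwasik and Schultz \cite{CKS} removed the exception. For actions which reverse the orientation they stated the embedding in $\Or(5)$ as their Conjecture 2, and its smooth version as their Problem 1. They showed that some regularity is needed, by constructing orientation-reversing topological actions on $S^4$ of certain Milnor groups $Q(8p,q)$, which are not subgroups of $\Or(5)$. They also proposed a surgery approach to locally linear counterexamples with the same groups. The locally linear question is the first in Chen's list of open problems \cite{C}; see also \cite{Z}.

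In this paper we settle both the smooth and the locally linear question.

\begin{Theorem}\label{main}
Let $G$ be a finite group acting faithfully and locally linearly on a homology 4-sphere. Then there is an injective homomorphism $\rho:G\rightarrow \Or(5)$ such that $\det\rho(g)=1$ exactly when $g$ preserves the orientation. The image can be taken in one of the groups
$$\Or(4)\times \Or(1),\qquad \Or(3)\times \Or(2),\qquad \Z_2\wr \Sym_5,\qquad \Sym_6\times\Z_2.$$
\end{Theorem}

Here $\Z_2\wr\Sym_5$ is the group of signed permutation matrices, and $\Sym_6\times \Z_2$ is generated by $-I$ and the symmetries of a regular 5-simplex. Since every finite subgroup of $\Or(5)$ acts on $S^4$, this completes the classification of the finite groups of diffeomorphisms of $S^4$ up to isomorphism, for any smooth structure.

The hard case is that of an orbit of two points. The link of the corresponding point in the quotient is a spherical 3-orbifold $S^3/H$, where $H$ has index two in $G$. We show that the extension $G$ of $H$ is always realized by an isometry of this 3-orbifold.

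\begin{Theorem}\label{two}
Let $G$ be a finite group acting faithfully and locally linearly on a homology 4-sphere, with an orbit $\{p_+,p_-\}$ of two points, and let $H$ be the stabilizer of $p_+$. Then the local representation $H\rightarrow \Or(4)$ at $p_+$ extends to a homomorphism $G\rightarrow \Or(4)$.
\end{Theorem}

In Section~\ref{fixed} we collect the results on fixed point sets that we use, and compare the local representations at different points.

Section~\ref{binary} contains the new obstruction. If a binary dihedral group exchanges two isolated fixed points of its cyclic subgroup of index two, and acts freely elsewhere, then the Reidemeister torsion of the linking lens space has the same sign at all the odd characters. This forces the two rotation angles to be equal. Two known facts enter the argument. One is the vanishing of the torsion of 4-dimensional $h$-cobordisms between lens spaces (compare \cite{KwS}). The other is the positivity of quaternionic determinants, familiar from the space form problem (see \cite{Ma}).

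In Section~\ref{orbit} we prove Theorem~\ref{two}. An induction theorem for real characters reduces it to extensions of cyclic groups by 2-groups, so we do not have to go through the list of the finite subgroups of $\Or(4)$.

In Section~\ref{remaining} we treat the other groups and conclude the proof of Theorem~\ref{main}. The division into cases according to the fixed point set of a normal subgroup follows \cite{MZ2}, and the semisimple groups which can occur are taken from \cite{MZ1}. The orientation-preserving theorem of \cite{CKS} is not used, and is recovered as a special case. Subsection~\ref{last} gives some consequences and examples.

\section{Fixed point sets and local representations}\label{fixed}

From now on $\Sigma$ is a homology 4-sphere and $G$ is a finite group acting faithfully and locally linearly on it. Thus every point $x$ has a neighborhood, invariant under the stabilizer $G_x$, which is equivariantly homeomorphic to an orthogonal representation $T_x$ of $G_x$, with $x$ corresponding to the origin. We call such a homeomorphism a linear chart and $T_x$ the local representation. It is faithful because $\Sigma$ is connected. We write $w:G\rightarrow\{\pm1\}$ for the orientation character, $G_0$ for its kernel, and $\Sigma^K$ for the fixed point set of a subgroup or element $K$.

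By Smith theory \cite[Chapters III and IV]{Br}, the fixed point set of a $p$-subgroup $P$ is a closed submanifold with the $\Z_p$-homology of a sphere of some dimension $n(P)$, where $n(P)=-1$ stands for the empty set. If $p$ is odd, it is orientable and $n(P)$ is even. Hence $\Sigma^P$ is a pair of points, a circle or a 2-sphere when $n(P)$ is $0$, $1$ or $2$. If $P$ is elementary abelian, the Borel formula \cite[Chapter XIII]{Bo} reads
\begin{equation}\label{borel}
4-n(P)=\sum_{[P:M]=p}\bigl(n(M)-n(P)\bigr).
\end{equation}
Every element of $G_0$ has Lefschetz number 2 and so has a fixed point. In particular, the fixed point set of an element of $G_0$ of prime order is a pair of points or a 2-sphere.

The next theorem is due to Atiyah, Bott and Milnor \cite[Theorem 7.27]{AB}. It holds for locally linear actions by \cite[Chapter 14B]{W}, and it is used in this form in \cite[Section 1]{CKS}.

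\begin{Theorem}\label{ab}
If a cyclic subgroup of $G_0$ fixes two points and acts freely on their complement, then its local representations at the two points are equivalent.
\end{Theorem}

Recall that a group is semisimple if it is a central product of perfect central extensions of non-abelian simple groups. We denote by $I^*$ the binary icosahedral group.

\begin{Theorem}[Mecchia and Zimmermann \cite{MZ1}]\label{mz}
The maximal semisimple normal subgroup of $G_0$ is trivial or isomorphic to one of the groups $\Alt_5$, $\Alt_6$, $I^*$ and $I^*\times_{\Z_2}I^*$.
\end{Theorem}

The following version of the rotation number allows us to work without equivariant normal bundles.

\begin{Lemma}\label{rotation}
Let a finite group $K$ act on a connected manifold $X$ with $H_1(X;\Z)\cong\Z$. There is a homomorphism $r:K\rightarrow \Or(2)$, whose determinant is the action on $H_1(X;\Z)$, with the following property. If $g\in K$ leaves invariant an embedded circle which generates $H_1(X;\Z)$, and acts on it as an orthogonal map, then this map is conjugate to $r(g)$ in $\Or(2)$.
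\end{Lemma}

\begin{proof}
Let $\varepsilon(g)=\pm1$ be the action of $g$ on $H_1(X;\Z)$, and let $f:X\rightarrow\R/\Z$ induce an isomorphism on $H_1$. The map $f\circ g-\varepsilon(g)f$ is null-homotopic, so it has a lift $\varphi_g:X\rightarrow\R$, unique up to an integer constant. Fix $x_0\in X$ and put
$$c(g)=\frac{1}{|K|}\sum_{k\in K}\varphi_g(kx_0)\in\R/\Z.$$
The functions $\varphi_{gh}$ and $\varphi_g\circ h+\varepsilon(g)\varphi_h$ differ by an integer, hence $c(gh)=c(g)+\varepsilon(g)c(h)$. The formula $r(g)(t)=\varepsilon(g)t+c(g)$ therefore defines a homomorphism to the isometry group $\Or(2)$ of $\R/\Z$.

If $g$ acts on the given circle as a reflection, then $\varepsilon(g)=-1$ and $r(g)$ is a reflection. Otherwise we parametrize the circle by $\R/\Z$ so that $g(t)=t+\theta$ and $f(t)=t+\beta(t)$, with $\beta$ real-valued. We can choose $\varphi_g$ equal to $\theta+\beta(t+\theta)-\beta(t)$ on the circle. Let $d$ be the order of $g$. The function $\sum_{i=0}^{d-1}\varphi_g\circ g^i$ lifts $f\circ g^d-f=0$, so it is constant on $X$, and on the circle it equals $d\theta$. Averaging over the orbit of $x_0$ gives $c(g)=\theta$.
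\end{proof}

Suppose that a 2-sphere $S$ is the fixed point set of a subgroup of $G$, and that $K\leq G$ leaves $S$ invariant. In a linear chart at $x\in S$, the sphere corresponds to a $K_x$-invariant plane $U_x\subset T_x$. The next lemma holds for every choice of the charts.

\begin{Lemma}\label{sphere}
There is a homomorphism $\nu:K\rightarrow \Or(2)$ whose restriction to $K_x$ is equivalent to $U_x^\perp$ for every $x\in S$. If $K$ leaves invariant a pair of points $\{p_+,p_-\}\subset S$, there is also a homomorphism $\sigma:K\rightarrow \Or(2)$ whose restriction to $K_x$ is equivalent to $U_x$ for $x=p_\pm$.
\end{Lemma}

\begin{proof}
By Alexander duality $\Sigma\setminus S$ is connected and $H_1(\Sigma\setminus S;\Z)\cong\Z$ is generated by a round circle in $U_x^\perp$. The first homology of the annulus $S\setminus\{p_+,p_-\}$ is generated by a round circle in $U_{p_\pm}$. We apply Lemma~\ref{rotation} to these two manifolds and compare characters.
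\end{proof}

\begin{Lemma}\label{trace}
If $h\in G$ fixes two distinct points $p_+$ and $p_-$, then it has the same trace on $T_{p_+}$ and on $T_{p_-}$.
\end{Lemma}

\begin{proof}
If the fixed point set of some power of $h$ is a 2-sphere, Lemma~\ref{sphere} with $K=\langle h\rangle$ shows that both traces equal the trace of $\sigma(h)\oplus\nu(h)$. Suppose there is no such power.

If $h\in G_0$, every power of $h$ of prime order fixes only $p_+$ and $p_-$, and Theorem~\ref{ab} applies. If $h\notin G_0$, it has both $1$ and $-1$ as eigenvalues on $T_{p_+}$, so $h^2$ fixes a plane. Then $h^2=1$, since otherwise a power of $h^2$ of prime order would fix a 2-sphere. Now $\Sigma^h$ is a $\Z_2$-homology sphere of dimension 1 or 3. It is connected, and its dimension determines both traces.
\end{proof}

\section{Binary dihedral groups exchanging two points}\label{binary}

As in \cite{MS}, we denote the binary dihedral group of order $4m$, for $m\geq2$, by
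$$D^*_{4m}=\langle a,g \mid a^{2m}=1,\ g^2=a^m,\ gag^{-1}=a^{-1}\rangle.$$
In this section $A=\langle a\rangle$ and $z=a^m$. A character $\xi:A\rightarrow\C^*$ is called odd if $\xi(z)=-1$.

\begin{Proposition}\label{key}
Suppose that $D^*_{4m}$ acts locally linearly on $\Sigma$, that $A$ fixes two points $p_+$ and $p_-$ and acts freely on their complement, and that $g$ exchanges the two points. Then $T_{p_+}$ is the sum of two equivalent 2-dimensional real representations of $A$.
\end{Proposition}

We first fix our conventions on torsion, for which we refer to \cite{Mi}. Let $C_*$ be a finite based free chain complex over a commutative ring, with a chain contraction $s$. Its torsion is the unit
$$\tau(C_*)=\det(\partial+s:C_{\mathrm{odd}}\rightarrow C_{\mathrm{even}}),$$
which does not depend on $s$. If $X$ is a finite free $A$-complex, we write $\tau_\xi(X)$ for the torsion of $\C\otimes_{\Z[A]}C_*(X)$, where $A$ acts on $\C$ through $\xi$, provided this complex is acyclic. A different choice of the basis of cells multiplies $\tau_\xi(X)$ by $\pm\xi(h)$, where \emph{the sign and the element $h\in A$ are independent of $\xi$}. We use the symbol $\doteq$ for equality up to such a factor, and also for equality in $\Z[A]$ up to a factor $\pm h$.

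For a smooth action, the cells are those of a triangulation of the quotient manifold. In general we use the preferred simple homotopy type of a compact topological manifold. It is invariant under homeomorphisms, compatible with finite coverings and with triangulations, and Poincar\'e duality is a simple equivalence with respect to it \cite[Essay III, Sections 4 and 5]{KS}.

\begin{proof}[Proof of Proposition~\ref{key}]
We remove from $\Sigma$ a small open round ball in a linear chart at $p_+$, together with its image under $g$. What is left is a compact manifold $W$ with two boundary spheres $Y_+$ and $Y_-$, and $H_*(W,Y_\pm;\Z)=0$. Every element of $D^*_{4m}\setminus A$ has square $z$, so the whole group $D^*_{4m}$ acts freely on $W$.

The representation $T_{p_+}$ is the sum of two planes $U_1$ and $U_2$, on each of which $A$ acts faithfully by rotations. We choose the generator $a$ so that it rotates $U_1$ by $\pi/m$, and we let $a^k$ be a generator which rotates $U_2$ by $\pi/m$. The integer $k$ is odd, and we must prove that $k\equiv\pm1 \pmod{2m}$.

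\begin{Claim}\label{lens}
For the non-trivial characters $\xi$ we have
$$\tau_\xi(W)\doteq(\xi(a)-1)(\xi(a)^k-1).$$
\end{Claim}

The complexes $C_*(W,Y_\pm)$ are acyclic and free over $\Z[A]$, so their torsions $u_\pm$ are units of $\Z[A]$. Let $u\mapsto\overline u$ be the involution of $\Z[A]$ which inverts the elements of $A$. The homeomorphism $g$ maps $(W,Y_+)$ to $(W,Y_-)$ and conjugates each element of $A$ to its inverse. Hence $u_-\doteq\overline{u}_+$. On the other hand, $A$ preserves the orientation and $C_*(W,Y_-)$ is simply equivalent to the conjugate dual of $C_{4-*}(W,Y_+)$. As the dimension is even, this gives $u_-\doteq\overline{u}_+^{\,-1}$ (see \cite[Section 10]{Mi}).

It follows that $u_+^2\doteq1$, and so $|\xi(u_+)|=1$ for every character $\xi$ of $A$. By Parseval's identity, the squares of the integer coefficients of $u_+$ add up to 1. Thus $u_+\doteq1$, and the multiplicativity of torsion gives $\tau_\xi(W)\doteq\tau_\xi(Y_+)$. The standard cell decomposition of the lens space $Y_+/A$ has one cell in each dimension, and the boundary maps of $C_*(Y_+)$ are $a-1$, $\sum_{h\in A}h$ and $a^k-1$. This proves Claim~\ref{lens}.

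\begin{Claim}\label{positive}
There is a basis of cells for which $\tau_\xi(W)$ is a positive real number for all odd characters $\xi$.
\end{Claim}

We lift a cell structure from $W/D^*_{4m}$ and choose a basis of cells $e_1,e_2,\dots$ of $C_*(W)$ over $\Z[D^*_{4m}]$. Over $\Z[A]$ we use the basis $e_1,ge_1,e_2,ge_2,\dots$.

If $\xi$ is odd, the assignments $a\mapsto\xi(a)$ and $g\mapsto j$ define a homomorphism from $D^*_{4m}$ to the unit quaternions. It identifies $\C\otimes_{\Z[A]}\Z[D^*_{4m}]$ with $\H=\C\oplus\C j$. Therefore
$$\C\otimes_{\Z[A]}C_*(W)=\H\otimes_{\Z[D^*_{4m}]}C_*(W)$$
is an acyclic complex of left $\H$-vector spaces, and it has an $\H$-linear contraction $s$. Then $\tau_\xi(W)$ is the complex determinant of an element of $\mathrm{GL}_r(\H)$, for some $r$. Such a determinant is real, because the map commutes with the antilinear multiplication by $j$. It is positive, because $\mathrm{GL}_r(\H)$ is connected. This proves Claim~\ref{positive}.

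\medskip

We now compare the two claims. The odd characters correspond to the $m$ solutions $\zeta=\xi(a)$ of $\zeta^m=-1$. With $\alpha=(k+1)/2$ and $\beta=(k-1)/2$ we have
$$(\zeta-1)(\zeta^k-1)=\zeta^{\alpha}F(\zeta),\qquad F(\zeta)=\zeta^{\alpha}+\zeta^{-\alpha}-\zeta^{\beta}-\zeta^{-\beta}\in\R.$$
So there are a sign $\epsilon$ and an integer $l$ such that $\epsilon\,\zeta^lF(\zeta)>0$ for all these $\zeta$. Taking $\zeta=e^{i\pi/m}$ we see that $m$ divides $l$, and then $\zeta^l$ does not depend on $\zeta$. The non-zero numbers $F(\zeta)$ thus have a common sign, and
$$\sum_{\zeta^m=-1}F(\zeta)\neq0.$$
But $\sum_{\zeta^m=-1}\zeta^t=0$ unless $m$ divides $t$. Hence $m$ divides $\alpha$ or $\beta$, which means that $k\equiv\pm1\pmod{2m}$.
\end{proof}

\section{The groups with an orbit of two points}\label{orbit}

In this section we prove Theorem~\ref{two}. The subgroup $H$ has index two and fixes both $p_+$ and $p_-$. We put $V=T_{p_+}$, identify $H$ with its image in $\Or(V)$, and denote the character of $V$ by $\chi$. All representations are real. For $g\in G$, we write $U^g$ for the conjugate by $g$ of a representation $U$ of a normal subgroup.

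An element $g\notin H$ carries a linear chart at $p_+$ to a linear chart at $p_-$. So Lemma~\ref{trace} gives
\begin{equation}\label{invariant}
\chi(g^{-1}hg)=\chi(h)\qquad\text{for all } g\in G,\ h\in H.
\end{equation}
To extend $V$ it is enough to find a representation of $G$ whose character agrees with $\chi$ on $H$. We need two algebraic lemmas.

\begin{Lemma}\label{induction}
Suppose that $V|_{K\cap H}$ extends to $K$ for every subgroup $K=C\rtimes P$ of $G$, with $C$ cyclic of odd order and $P$ a 2-group. Then $V$ extends to $G$.
\end{Lemma}

\begin{proof}
By the Witt--Berman induction theorem at the prime 2 \cite[Section 12.6]{Se}, there is an odd integer $d$ such that
$$d\cdot1_G=\sum_i\Ind_{K_i}^G\varphi_i,$$
where the $K_i$ are subgroups as in the statement and each $\varphi_i$ is a difference of characters of real representations. Let $\psi_i$ be the character of an extension of $V|_{K_i\cap H}$ to $K_i$. By (\ref{invariant}) and the formula for induced characters, $\sum_i\Ind_{K_i}^G(\varphi_i\psi_i)$ agrees with $d\chi$ on $H$. So $dV$ is the restriction of a virtual real representation of $G$.

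Every irreducible representation of $G$ is contained in $\Ind_H^GU$ for some irreducible representation $U$ of $H$. Its restriction to $H$ is therefore either irreducible or equal to $U\oplus U^g$, where $g\notin H$. Consequently, if $U\cong U^g$ is irreducible and does not extend to $G$, then $U$ has even multiplicity in the restriction of every virtual representation of $G$. Since $d$ is odd, $U$ has even multiplicity in $V$. Together with (\ref{invariant}), this shows that $V$ is a sum of irreducible representations which extend and of representations $U\oplus U^g$. The latter extend to $\Ind_H^GU$.
\end{proof}

\begin{Lemma}\label{planes}
Let $A\leq H$ be normal in $G$, and suppose that $V|_A$ has exactly two isotypic components $U_1$ and $U_2$. Let $G_1\leq G$ be the stabilizer of the equivalence class of $U_1|_A$, and let $H_1=H\cap G_1$. If $U_1$ and $U_2$ extend from $H_1$ to $G_1$, then $V$ extends to $G$.
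\end{Lemma}

\begin{proof}
If $G_1=G$, we take the sum of the two extensions. Otherwise $G_1$ has index two by (\ref{invariant}), and we induce to $G$ the extension of $U_1$. An element of $H\setminus H_1$ exchanges $U_1$ and $U_2$, so both $\chi$ and the induced character vanish on it. On $H_1$ the induced representation is $U_1\oplus U_1^g$, with $g\notin G_1$. An equivalence $V^g\cong V$ respects the isotypic components for $A$, so it carries $U_1^g$ to $U_2$. Hence the two characters agree on $H_1$ as well.
\end{proof}

A subgroup of $G$ which is not contained in $H$ again satisfies the hypotheses of Theorem~\ref{two}. By Lemma~\ref{induction} we may therefore assume for the rest of the section that $G=C\rtimes P$, with $C$ cyclic of odd order and $P$ a 2-group. In particular $G$ is supersolvable: all its chief factors have prime order.

The subgroup $H_0=H\cap G_0$ is normal and contains the square of every element of $G$. Let $A$ be maximal among the abelian subgroups of $H_0$ which are normal in $G$. Then
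\begin{equation}\label{self}
C_{H_0}(A)=A.
\end{equation}
Indeed, otherwise $C_{H_0}(A)/A$ would contain a normal subgroup of $G/A$ of prime order, and its preimage would contradict the maximality of $A$. We distinguish five cases.

\case{1}{$A$ contains a normal subgroup of $G$ whose fixed point set is a 2-sphere.}

This sphere is $G$-invariant and passes through $p_+$ and $p_-$. The representation $\sigma\oplus\nu$ given by Lemma~\ref{sphere}, with $K=G$, extends $V$.

In the other cases we assume that Case 1 does not occur. Then each subgroup of $A$ which has prime order and is normal in $G$ fixes only $p_+$ and $p_-$. In particular, if $A$ is cyclic, it acts freely on $\Sigma\setminus\{p_+,p_-\}$. If moreover $|A|\geq3$, then $V$ is the sum of two planes on which $A$ acts faithfully by rotations.

\case{2}{$A$ is not cyclic.}

The elements of odd order of $A$ lie in $C$, so the involutions of $A$ generate a normal subgroup of $G$ of rank at least two. By supersolvability it contains normal subgroups $\langle z\rangle<\langle z,u\rangle$ of $G$, of orders 2 and 4. The involution $z$ acts on $V$ as $-I$. Hence $u$ is an involution of $\SO(4)$ different from $-I$, and its eigenspaces $U_1$ and $U_2$ are planes. They are the isotypic components of $V$ for $\langle z,u\rangle$, and the corresponding group $G_1$ is the centralizer of $u$. Since $G_1$ leaves invariant the 2-sphere $\Sigma^u$, both planes extend to $G_1$ by Lemma~\ref{sphere}. We conclude by Lemma~\ref{planes}.

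\case{3}{$A$ is cyclic, $|A|\geq3$, and the two rotation planes are not equivalent.}

The planes $U_1$ and $U_2$ are the isotypic components of $V|_A$. As they are faithful, the group $G_1$ of Lemma~\ref{planes} consists of the elements which centralize $A$ or invert it. An element of $H_1$ acts on both planes as a rotation if it centralizes $A$, and on both as a reflection if it inverts $A$. Thus $H_1\leq H_0$. By (\ref{self}), the centralizer $B=C_G(A)$ meets $H$ in $A$. So $A$ is a central subgroup of index at most two in $B$, and $B$ is abelian.

We show that every $g\in G_1\setminus B$ is an involution. This is clear if $g\in H$. If $g\notin H$, then $g^2$ lies in $B\cap H=A$ and is both centralized and inverted by $g$. Hence $g^2$ is trivial or is the involution of $A$. In the second case $\langle A,g\rangle$ is a binary dihedral group as in Proposition~\ref{key}, and the two planes would be equivalent. So $g^2=1$.

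It follows that either $G_1=B$, or $G_1=B\rtimes\langle g\rangle$ where the involution $g$ inverts every element of $B$. The homomorphism $A\rightarrow\SO(2)$ defined by $U_i$ extends to the abelian group $B$. If $G_1\neq B$, we extend it further by sending $g$ to a reflection. The resulting representation of $G_1$ has the same character as $U_i$ on $A$, and both characters vanish on $H_1\setminus A$. We conclude again by Lemma~\ref{planes}.

\case{4}{$A$ is cyclic, $|A|\geq3$, and the two rotation planes are equivalent.}

We identify $V$ with $\C^2$ so that $A$ acts by scalars. By (\ref{invariant}), each element of $G$ centralizes $A$ or inverts it. The elements of $H$ are accordingly linear or antilinear on $\C^2$, so they preserve the orientation. Thus $H=H_0$, and $[H:A]\leq2$ by (\ref{self}). An element $t\in H\setminus A$ is antilinear and commutes with the scalar $t^2$, so $t^2=\pm I$.

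If $H=A$, or if $t^2=I$ so that $t$ is complex conjugation in a suitable basis, then $V\cong U\oplus U$ for a representation $U$ of $H$. By (\ref{invariant}), $\Ind_H^GU$ extends $V$.

If $t^2=-I$, then $H$ spans a quaternion algebra in $\mathrm{End}(V)$. We identify $V$ with $\H$ in such a way that $H$ is a group of unit quaternions acting by left multiplication. Let $g\in G\setminus H$. By (\ref{invariant}), conjugation by $g$ on $H$ is induced by a linear automorphism of $V$, so it extends to an automorphism of the algebra $\H$. This is conjugation by a unit quaternion $q$. The quaternions $g^2\in H$ and $q^2$ induce the same automorphism, hence $g^2=\pm q^2$. We let $g$ act by $x\mapsto qx$ if the sign is positive, and by $x\mapsto qxi$ if it is negative. In both cases the map conjugates $H$ as $g$ does and has square $g^2$, so it defines an extension of $V$.

\case{5}{$|A|\leq2$.}

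Here $H_0=A$ by (\ref{self}). If $A$ is trivial, all squares in $G$ are trivial, so $H$ is a direct factor of $G$ and $V$ extends. Suppose then that $A=\{\pm I\}$. If $H=A$, then $V\cong U\oplus U$ and $\Ind_H^GU$ extends $V$.

Otherwise $H=\{\pm I,\pm t\}$ with $\det t=-1$. Since $t$ has a real eigenvalue and $t^2\in A$, we have $t^2=I$ and $\chi(t)=\pm2$. Multiplying by $t$ if necessary, we find an element $g\in G_0\setminus H$. It has a fixed point different from $p_\pm$, which is not fixed by $-I$. As $g^2\in A$, we get $g^2=1$. Moreover $\chi(t)\neq\chi(-t)$, so $g$ centralizes $H$ by (\ref{invariant}). Hence $G=H\times\langle g\rangle$, and $V$ extends.

\medskip

This completes the proof of Theorem~\ref{two}.

\begin{Corollary}\label{pair}
If $G$ leaves invariant a pair of points, it embeds in $\Or(4)\times \Or(1)$, with the second component given by the permutation of the two points.
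\end{Corollary}

\begin{proof}
As first component we take the local representation if $G$ fixes the two points, and its extension given by Theorem~\ref{two} otherwise. It is faithful on the kernel of the second component.
\end{proof}

\section{The remaining groups}\label{remaining}

Let $G$ again be an arbitrary finite group acting on $\Sigma$. We construct an embedding in $\Or(5)$ in four more situations, and then check that nothing else can occur.

\case{6}{The fixed point set of a normal subgroup of $G$ is a 2-sphere $S$.}

The action of a finite group on a 2-sphere is conjugate to an orthogonal one, so the action on $S$ gives a homomorphism $\mu:G\rightarrow \Or(3)$. Let $\nu$ be as in Lemma~\ref{sphere}. An element in the kernel of both $\mu$ and $\nu$ fixes a point $x\in S$ and acts trivially on $U_x$ and $U_x^\perp$, so it is trivial. Hence $\mu\oplus\nu$ embeds $G$ in $\Or(3)\times \Or(2)$. The duality isomorphism $H_1(\Sigma\setminus S;\Z)\cong H^2(S;\Z)$ is equivariant up to the sign $w$, so the determinant of $\mu\oplus\nu$ is $w$.

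\case{7}{$G$ has a normal subgroup $N\cong\Z_2\times\Z_2$, contained in $G_0$, whose fixed point set is a circle $\gamma$.}

For $x\in\gamma$ we have $T_x=\R\oplus\R^3$, where $N$ acts on $\R^3$ as the diagonal subgroup of $\SO(3)$. The three involutions of $N$ fix three 2-spheres, any two of which meet exactly in $\gamma$. The circle divides each sphere into two discs. The group $G$ permutes the six discs and respects their division into three pairs, which gives a homomorphism $G\rightarrow\Z_2\wr\Sym_3\leq \Or(3)$. The action on $\gamma$ gives a homomorphism $G\rightarrow \Or(2)$.

An element in both kernels fixes $x$. It acts trivially on the summand $\R$ and preserves each of the six coordinate half-axes of $\R^3$, so it is trivial. Hence $G$ embeds in $\Or(3)\times \Or(2)$.

\case{8}{$G$ has an elementary abelian minimal normal subgroup $N$, contained in $G_0$, whose fixed point set is empty.}

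By the facts recalled in Section~\ref{fixed}, $N$ is a 2-group of order greater than two. Formula (\ref{borel}) becomes
$$5=\sum_{[N:M]=2}\bigl(n(M)+1\bigr).$$
Some $G$-conjugacy class $\{M_1,\dots,M_r\}$ of subgroups of index two makes an odd contribution $r(n(M_1)+1)$ to this sum. By minimality $M_1\cap\dots\cap M_r$ is trivial, so $r\neq1$. Therefore $r$ is 3 or 5, and each $\Sigma^{M_i}$ is a pair of points.

The group $N$ embeds in $\prod_i N/M_i=\Z_2^r$, on which $G$ acts by permuting the coordinates transitively. Some element of $G$ acts as an $r$-cycle. Since 2 is a primitive root modulo $r$, the only proper non-trivial invariant subgroups of $\Z_2^r$ are the diagonal and the subgroup of vectors with zero sum. By minimality $N$ is the latter, and has rank $r-1$. If $r=3$, the $M_i$ are all the subgroups of index two and the sum above equals 3. Hence $r=5$.

The five pairs $\Sigma^{M_i}$ are disjoint, and the action on their ten points gives a homomorphism $\pi:G\rightarrow\Z_2\wr\Sym_5$. An element of $N$ exchanges the points of $\Sigma^{M_i}$ exactly when it is not in $M_i$. So $\pi$ maps $N$ isomorphically onto the diagonal subgroup of $\SO(5)$.

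We next note that $C_{G_0}(N)=N$. An element of this centralizer, multiplied if necessary by an element of $N$, fixes a point $x\in\Sigma^{M_1}$. The group $M_1\cong\Z_2^3$ acts on $T_x$ as the diagonal subgroup of $\SO(4)$, which is its own centralizer in $\SO(4)$. So the element lies in $N$.

Now put $\rho(g)=w(g)\det\pi(g)\cdot\pi(g)$, so that $\det\rho=w$. If $\rho(g)=I$, then $g\in G_0$ and $\pi(g)=\pm I$. As $\pi$ is injective on the normal subgroup $N$, the element $g$ centralizes $N$, and so belongs to $N$. But $\rho=\pi$ on $N$, hence $g=1$. Thus $G$ embeds in $\Z_2\wr\Sym_5$.

\case{9}{$G_0$ has no non-trivial normal subgroup of prime power order.}

If $G_0$ is trivial, $G$ has order at most two. Otherwise let $E$ be the maximal semisimple normal subgroup of $G_0$, which is normal in $G$. The Fitting subgroup of $G_0$ is trivial, so $E$ is its generalized Fitting subgroup and $C_{G_0}(E)=Z(E)=1$. By Theorem~\ref{mz}, $E$ is $\Alt_5$ or $\Alt_6$. Conjugation on $E$ and the character $w$ give an embedding of $G$ in $\mathrm{Aut}(E)\times\Z_2$.

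If $E=\Alt_5$, then $\mathrm{Aut}(E)=\Sym_5\leq\Sym_6$. If $E=\Alt_6$, a subgroup $\Z_3\times\Z_3$ of $E$ has a fixed point, where it acts by independent rotations of two orthogonal planes. So some elements of order three fix a 2-sphere and others fix only two points. The two conjugacy classes of elements of order three in $\Alt_6$ are then not exchanged by $G$, and the image of $G$ in $\mathrm{Aut}(\Alt_6)$ lies in $\Sym_6$. In every case $G$ embeds in $\Sym_6\times\Z_2$.

\subsection{Proof of Theorem~\ref{main}}

It suffices to find an embedding $\rho$, in one of the four groups of the statement, which sends no element of $G_0$ to $-I$. Indeed, the homomorphism $g\mapsto w(g)\det\rho(g)\cdot\rho(g)$ is then injective and has determinant $w$. It takes values in the same group, because each of the four groups contains $-I$. Note that an element sent to $-I$ by an embedding is a central involution of $G$.

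Suppose first that $G_0$ contains a central involution of $G$. If one such involution fixes a 2-sphere, Case 6 gives an embedding with determinant $w$. Otherwise there is only one such involution $z$, because by (\ref{borel}) the three involutions of a group $\Z_2\times\Z_2$ cannot all have 0-dimensional fixed point sets. We apply Corollary~\ref{pair} to the pair $\Sigma^z$. The image of $z$ in $\Or(1)$ is trivial, so no element of $G_0$ is sent to $-I$.

Suppose now that $G_0$ contains no central involution of $G$, so that any embedding will do. If we are not in Case 9, then $G_0$ has a non-trivial characteristic subgroup of prime power order. It therefore contains an elementary abelian minimal normal subgroup $N$ of $G$. Since $N$ preserves the orientation, $n(N)\leq2$. If $n(N)=2$, we are in Case 6. If $n(N)=1$, then $N$ is a subgroup of $\SO(3)$ without non-zero fixed vectors, so $N\cong\Z_2\times\Z_2$ and we are in Case 7. If $n(N)=0$, Corollary~\ref{pair} applies. If $n(N)=-1$, we are in Case 8. \qed

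\subsection{Some consequences and examples}\label{last}

Lange \cite{L} proved that a piecewise linear action of a finite group on a manifold of dimension at most four is smooth for some compatible smooth structure. So Theorem~\ref{main} has the following combinatorial consequence.

\begin{Corollary}
The automorphism group of a piecewise linear triangulation of a homology 4-sphere is isomorphic to a subgroup of $\Or(5)$. The same holds for the group of combinatorial automorphisms of a convex 5-dimensional polytope.
\end{Corollary}

For the second statement one uses the barycentric subdivision of the boundary of the polytope.

We end with two families of groups which show why Proposition~\ref{key} is needed. We use the notation of \cite{MS}, where $\Phi(x,y)$ is the isometry $h\mapsto xhy^{-1}$ of $\H$; its trace is $4\,\mathrm{Re}(x)\,\mathrm{Re}(y)$. In both examples $p$ and $q$ are distinct odd primes.

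\begin{Example}
The Milnor group $G=Q(8p,q)$ is the semidirect product of $\Z_p\times\Z_q$ and the quaternion group of order 8, in which $i$ inverts only $\Z_q$ and $j$ inverts only $\Z_p$. The centralizer $H$ of $\Z_p$ has index two. It is isomorphic to
$$\Phi((C_{2p}/C_{2p},D^*_{4q}/D^*_{4q})),$$
which belongs to Family 2 of \cite{MS} and acts freely on $S^3$. The trace formula shows that this representation satisfies (\ref{invariant}), so Theorem~\ref{ab} does not exclude it as the local representation at an orbit of two points. However, $\Z_{2pq}$ and $k$ generate a binary dihedral group, $k\notin H$, and the two rotation planes of $\Z_{2pq}$ are not equivalent. This is excluded by Proposition~\ref{key}.

Since $Q(8p,q)$ is not a subgroup of $\Or(5)$ \cite{CKS}, it has no faithful locally linear action on any homology 4-sphere. In particular none of the topological actions in \cite[Theorem 2]{CKS} is locally linear.
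\end{Example}

\begin{Example}
Let $s$ and $t$ be involutions generating a dihedral group of order 8. Let $G=(\Z_p\times\Z_q)\rtimes\langle s,t\rangle$, where $s$ inverts only $\Z_p$ and $t$ inverts only $\Z_q$. The centralizer $H$ of $\Z_p$ is now isomorphic to
$$\Phi((C_{4p}/C_{2p},D^*_{4q}/C_{2q})),$$
in Family 3, and $S^3/H$ has non-empty singular set. Condition (\ref{invariant}) holds again. The element $st\notin H$ has order four and inverts $\Z_{2pq}$, whose rotation planes are not equivalent. By Proposition~\ref{key}, this representation does not occur at an orbit of two points either. So the obstruction is also needed for groups which do not have periodic cohomology.
\end{Example}

\end{document}
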